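\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\B}{\mathcal B}
\newcommand{\hB}{\widehat{\mathcal B}}
\newcommand{\cS}{\mathcal S}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\X}{\mathfrak X}
\newcommand{\Cl}{\mathcal Cl}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\vol}{\mathrm{vol}}
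\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Hochschild cohomology of finite W-algebras]
{Spin coinvariant algebras and the Hochschild cohomology of finite W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in all degrees, the Hochschild cohomology of every finite W-algebra and of each of its central quotients, including the singular ones. At the most singular central character the answer is given by an explicit complex, built from the multiplicity space of a total Springer representation in the spin coinvariant algebra of the Weyl group. We deduce that the Hochschild cohomology of a finite W-algebra is free over the center, we extend the Whitehead lemmas to finite W-algebras, and we extend Soergel's computation for primitive quotients of enveloping algebras to singular central characters. The proofs are uniform in the type. They rest on a computation of the Poisson cohomology of Slodowy slices, and on showing that a finite W-algebra is the Kontsevich quantization of its slice.
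\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\g$ be a complex semisimple Lie algebra of rank $n$, with Cartan subalgebra $V$ and Weyl group $W$. By Borel's theorem, the coinvariant algebra $\C[V]_W$ is the cohomology ring of the flag variety $\B$. Baltera and Wang \cite{BW}, following \cite{WW} in type $A$, introduced the \emph{spin coinvariant algebra} $\Cl_V\otimes\C[V]_W$, where $\Cl_V$ is the Clifford algebra of $V$. They computed its graded multiplicities, the spin fake degrees. The double covers of $W$ behind this construction also occur in Springer theory \cite{BCT}, and \cite[\S1.5]{BW} asks for connections between the two subjects. For the characters of the double cover, a direct link was found by Ciubotaru and He \cite{CH}.

The coinvariant algebra has a second interpretation, due to Soergel \cite{Soe}. It is the Hochschild cohomology of the quotient $U(\g)_\la$ of the enveloping algebra by a \emph{regular} central character $\la$. For a nilpotent element $e\in\g$, the roles of $\B$ and $U(\g)$ are played by the Springer fiber $\B_e$ and the finite W-algebra $A=U(\g,e)$, which quantizes the Slodowy slice $\cS$ at $e$ \cite{Pr,GG}. Etingof and Schedler \cite{ES} computed the zeroth Poisson and Hochschild homology in this setting, and the higher Hochschild groups of the central quotient $A_\la$ for generic $\la$. Bellamy and Schedler \cite{BS} found the grading on the zeroth Poisson homology.

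At a singular central character the global dimension of $A_\la$ can be infinite, and localization to a smooth variety no longer applies. The answer is known for subregular $e$ in type $A$ \cite{FSS}, which includes $U(\mathfrak{sl}_2)_\la$. We know of no general result, even for $e=0$.

\subsection{Goal}

We compute $\HH^*(A)$ and $\HH^*(A_\la)$ for all $\g$, $e$ and $\la$. The spin coinvariant algebra, paired with the Springer representation $H^*(\B_e)$, turns out to govern the singular case.

\subsection{Formulation}\label{sec:form}

Let $x_1,\dots,x_n$ be orthonormal coordinates on $V$, and let $c_a\in H^2(\B_e)$ be the restriction of the class of $x_a$ in $H^2(\B)$. Write $Z=\C[V]^W=\C[p_1,\dots,p_n]$ with $p_i$ homogeneous of degree $d_i$. The Harish-Chandra isomorphism identifies $Z$ with the center of $U(\g)$, and hence with that of $A$. In this normalization $\la=0$ is the most singular central character. For $\la\in V$, set
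\[
A_\la=A/\big(p_i-p_i(\la)\big)_{i},\qquad R_\la=\C[V]/\big(p_i-p_i(\la)\big)_{i},
\]
so that $R_0=\C[V]_W$. Regard $\La V$ as the exterior algebra on $dx_1,\dots,dx_n$, and define
\begin{equation}\label{eq:C}
C_\la=\big(H^*(\B_e)\otimes\La V\otimes R_\la\big)^W,\qquad
\kappa=\sum_{a=1}^n c_a\,dx_a\wedge .
\end{equation}
We place $H^i(\B_e)\otimes\La^jV\otimes R_\la$ in degree $i+n-j$. The Springer action is normalized so that $H^0(\B_e)$ is trivial. The operators $\kappa$ and $dp_i\wedge$ on the finite-dimensional space $C_\la$ anticommute.

Since $\Cl_V\cong\La V$ as $W$-modules, and all $W$-modules are self-dual, Frobenius reciprocity gives
\[
C_0\cong\Hom_{\Cl_V\rtimes W}\big(\Cl_V\otimes H^*(\B_e),\ \Cl_V\otimes\C[V]_W\big).
\]
Thus $C_0$ is a multiplicity space in the spin coinvariant algebra. Its Hilbert polynomial for the grading of $\C[V]_W$ is the sum of the spin fake degrees of the simple summands of $\Cl_V\otimes H^*(\B_e)$.

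\subsection{Main results}

Let $y_1,\dots,y_n$ be commuting variables of degree $2$. For all $e$ and $\la$ we prove (Theorem~\ref{th:main}) that, as graded vector spaces,
\begin{equation}\label{eq:mainB}
\HH^*(A_\la)\ \cong\ H^*\Big(C_\la[y_1,\dots,y_n],\ \kappa+\sum_{i=1}^n y_i\,dp_i\wedge\Big).
\end{equation}

For $A$ itself we also obtain the ring structure. Let $G$ be the simply connected group of $\g$, and let $B=TB_u$ be a Borel subgroup with $\operatorname{Lie}T=V$. Let $\hB_e$ be the preimage of $\B_e$ in $G/B_u$, and let $\Delta$ be the product of the positive roots. Then $W$ acts on $H^*(\hB_e)$, and there are isomorphisms of graded $Z$-algebras
\begin{equation}\label{eq:mainA}
\HH^*(A)\ \cong\ \HP^*(\cS)\ \cong\ \big(H^*(\hB_e)\otimes\Delta^{-1}\C[V]\big)^W .
\end{equation}
Here $\HP^*$ is Poisson cohomology. It is part of the assertion that the last space is a subalgebra of $H^*(\hB_e)\otimes\C[V][\Delta^{-1}]$. The $W$-module $H^*(\hB_e)$ is the space of syzygies $\Tor^{\C[V]}_*(H^*(\B_e),\C)$; see \eqref{eq:tor}.

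These formulas have the following consequences.
\begin{enumerate}
\item Each $\HH^k(A)$ is a free $Z$-module of rank $\dim H^k(\hB_e)$.
\item The graded space $\HH^*(A_\la)$ depends only on $e$ and the stabilizer $W_\la$. It is $H^*(\B_e)$ for every regular $\la$ (Corollary~\ref{cor:stab}).
\item For $e=0$ there is a closed formula at every $\la$ (Corollary~\ref{cor:U}). For instance,
\[
\sum_k\dim\HH^k\big(U(\g)_0\big)\,t^k=\prod_{i=1}^n\frac{1+t^{2d_i-1}}{1-t^2}.
\]
\item If $\g$ is simple and $e$ is not regular, then all derivations of $A$ and of every $A_\la$ are inner. Moreover $\HH^2(A)=0$, except for the orbits in Table~A (Corollary~\ref{cor:white}).
\end{enumerate}

\subsection{Connections}

For regular $e$, formula \eqref{eq:mainA} is Solomon's theorem on invariant differential forms \cite{Sol}. For $e=0$ it is the classical formula $\HH^*(U(\g))=H^*(G)\otimes Z$. In the top degree its Poisson part recovers the description of $\HP_0$ in \cite{ES,BS}.

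Those two papers use the Hotta--Kashiwara presentation of the Springer $D$-module \cite{HK}. We work instead on the Grothendieck resolution of $\cS$, where the Poisson structure is regular and its cohomology is topological. This way of treating regular Poisson structures is in the spirit of Xu \cite{Xu}. The key point is that the resulting cohomology is free over $\C[V]$. The descent to $\cS$ can therefore be read off on the regular semisimple locus, where the resolution is a Galois covering.

To pass to $A$ we combine Kontsevich's formality theorem \cite{Ko} with Losev's decomposition theorem \cite{Lo1,Lo2}. A different link between formality and W-algebras, through coisotropic reduction, is due to Batakidis and Papalexiou \cite{BP}. Applying formality to the Koszul resolution of a complete intersection is an idea taken from \cite{CF,FK}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results that we quote.

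In Section~\ref{sec:res} we compute the Poisson complex of the Grothendieck resolution, and in Section~\ref{sec:slice} we descend to the slice.

In Section~\ref{sec:quant} we identify $A$ with the Kontsevich quantization of $\cS$.

Formulas \eqref{eq:mainB} and \eqref{eq:mainA} and their consequences are proved in Section~\ref{sec:HH}.

\section{The preliminaries}\label{sec:prelim}

This section collects the facts we need on Poisson complexes, Slodowy slices and quantization.

\subsection{Notation}

We identify $\g$ and $V$ with their duals by the Killing form, and $Z$ with $\C[\g]^G$. We rescale $\Delta$ to equal $\det(\partial p_i/\partial x_a)$, and put $V^\circ=\{\Delta\ne0\}$.

Let $\Omega_V=\C[V]\otimes\La V$ and $\Omega_Z=Z\otimes\La[dp_1,\dots,dp_n]\subset\Omega_V$. These are dg algebras with zero differential and with one-forms in degree $-1$. A \emph{module} over either of them is a dg module which is bounded below. Our basic example is
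\[
K=\big(H^*(\B_e)\otimes\Omega_V,\ \kappa\big),
\]
graded as in \S\ref{sec:form}; recall that $H^{\rm odd}(\B_e)=0$ \cite{DLP}. The $\Omega_Z$-module $K^W$ is free over $Z$, and its fiber at $\la$ is $C_\la$.

Multiplying $\kappa$ by a nonzero constant $c$ gives an isomorphic module, as one sees by rescaling $H^{2i}(\B_e)$ by $c^i$. The variables $y_i$ can be rescaled as well. We therefore suppress factors of $2\pi\sqrt{-1}$ and overall signs which depend on conventions.

\subsection{Poisson complexes}\label{sec:poisson}

Let $(X,\Pi)$ be a smooth Poisson variety of dimension $m$. Polyvector fields form a dg algebra $\X(X)$ with differential $d_\Pi=[\Pi,-]$. For affine $X$ its cohomology is $\HP^*(X)$. Differential forms give a complex $\Omega(X)$ with the Koszul--Brylinski differential $\delta=\iota_\Pi d-d\iota_\Pi$ \cite{Br}. We place $r$-forms in degree $m-r$. Pull-back along a Poisson map commutes with $\delta$. If $\phi$ is a Casimir function, then $\delta$ commutes with $\phi$ and anticommutes with $d\phi\wedge$.

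Suppose that a volume form $\vol$ is preserved by all local Hamiltonian vector fields. Then $\xi\mapsto\iota_\xi\vol$ is an isomorphism $\X(X)\to\Omega(X)$. It carries $d_\Pi$ to $\delta$, and contraction with $d\phi$ to $d\phi\wedge$.

\subsection{Slodowy slices}\label{sec:geom}

Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ and let $\cS=e+\g^f$. Its dimension is $m=2d+n$, where $d=\dim\B_e$. The Kazhdan action $t\cdot x=t^2\Ad(t^{-h})x$ contracts $\cS$ to $e$. We call the resulting grading the \emph{weight}. The following facts are in \cite{Pr,GG}. The map $G\times\cS\to\g$ is smooth. The slice meets every adjoint orbit transversally in a symplectic subvariety, and so inherits a Poisson bivector $\Pi$, of weight $-2$. The $p_i$ restrict to a regular sequence of Casimir functions, of weights $2d_i$.

Let $\hS\subset T^*(G/B_u)=G\times_{B_u}\mathfrak b$ be the preimage of $\cS$ under the moment map $[g,b]\mapsto\Ad(g)b$. The preimage of a Poisson transversal under a Poisson map is a Poisson transversal, and the restricted map is Poisson \cite{FM}. So $\hS$ is smooth and symplectic, and $\hS\to\cS$ is Poisson. The right action of $T$ on $\hS$ is free and Hamiltonian, with moment map $[g,b]\mapsto b \bmod\mathfrak b_u\in V$. We obtain maps
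\[
\varpi:\hS\to\tS=\hS/T,\qquad \pi:\tS\to\cS,\qquad \nu:\tS\to V.
\]
The map $\pi$ is the Grothendieck resolution, and it is proper and Poisson. The map $\nu$ is smooth, and its fibers are the symplectic leaves of $\tS$. For $U\subset V$ we write $\tS_U$ and $\hS_U$ for the preimages of $U$, and $\cS_U=\pi(\tS_U)$. The Kazhdan action lifts to $\hS$ by $t\cdot[g,b]=[t^{-h}g,t^2b]$, and the symplectic form has weight $2$.

Let $\omega$ denote the symplectic form along the leaves. Then
\[
\widetilde\vol=\omega^d\wedge dx_1\wedge\dots\wedge dx_n,\qquad
\vol=\omega^d\wedge dp_1\wedge\dots\wedge dp_n
\]
are volume forms on $\tS$ and on the set of regular elements of $\cS$, respectively. The complement of that set has codimension at least two, so $\vol$ extends to a volume form on $\cS$. Both forms are preserved by Hamiltonian vector fields, and
\begin{equation}\label{eq:vol}
\pi^*\vol=\Delta\cdot\widetilde\vol .
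\end{equation}

\subsection{Monodromy}\label{sec:mono}

By Slodowy \cite[\S4]{Sl}, $\nu$ is a trivial $C^\infty$ fiber bundle, and the inclusions $\B_e=\pi^{-1}(e)\subset\tS_0\subset\tS$ are homotopy equivalences. The same then holds for the $T$-bundles over these spaces. Restriction therefore identifies $H^*(\tS_x)$ with $H^*(\B_e)$, and $H^*(\hS_x)$ with $H^*(\hB_e)$, for every $x\in V$.

Over $V^\circ$ we have
\[
\hS_{V^\circ}=\{(g,x)\in G\times V^\circ:\Ad(g)x\in\cS\},
\]
with symplectic form $d\langle x,g^{-1}dg\rangle$. A representative $\dot w$ of $w\in W$ acts symplectically by $(g,x)\mapsto(g\dot w^{-1},wx)$. The induced action on $\tS_{V^\circ}$ makes $\pi:\tS_{V^\circ}\to\cS_{V^\circ}$ a Galois covering with group $W$. Since $V^\circ$ and $T$ are connected, the maps $\dot w:\hS_x\to\hS_{wx}$ define an action of $W$ on $H^*(\hB_e)$ which is independent of choices.

The action obtained in the same way on $H^*(\B_e)$ is the Springer action. Indeed, the latter comes from an action on $R\pi_*\C$ extending the deck transformations. For that action both restriction maps $H^*(\B_e)\leftarrow H^*(\tS)\to H^*(\tS_{V^\circ})$ are equivariant.

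\subsection{Finite W-algebras}

The algebra $A$ has a Kazhdan filtration with $\operatorname{gr}A=\C[\cS]$ as Poisson algebras. The embedding $Z\to A$ has the restriction map $\C[\g]^G\to\C[\cS]$ as its associated graded \cite{Pr,GG}. Let $A_\hbar$ be the Rees algebra, with $\hbar$ of weight $1$. Commutators in $A_\hbar$ are divisible by $\hbar^2$. Let
\[
U_\hbar=T(\g)[\hbar]/\big(xy-yx-\hbar^2[x,y]\big).
\]
Denote by $A_\hbar^\wedge$ and $U_\hbar^\wedge$ the completions at the maximal ideals given by the point $e$ and $\hbar=0$. Let $L=[\g,f]$, with the symplectic form $\omega_L(u,v)=\langle e,[u,v]\rangle$. Let $\mathbb A$ be the completed Weyl algebra generated by $L$ over $\C[[\hbar]]$, with $[u,v]=\hbar^2\omega_L(u,v)$.

\begin{thm}[{Losev \cite[\S3.3]{Lo1}, \cite[\S\S2.2--2.3]{Lo2}}]\label{th:losev}
There is a $\C^*$-equivariant isomorphism of topological $\C[[\hbar]]$-algebras $\Phi:U_\hbar^\wedge\to\mathbb A\hot A_\hbar^\wedge$ which sends each central element $z$ of $U_\hbar$ to $1\otimes z$.
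\end{thm}

\subsection{Formality}\label{sec:formality}

Kontsevich \cite{Ko} constructed an $L_\infty$-morphism $(\cU_k)_{k\ge1}$ from polyvector fields on a vector space to Hochschild cochains. The version for graded vector spaces is in \cite[Appendix]{CF}. The map $\cU_1$ is the Hochschild--Kostant--Rosenberg (HKR) map, and all $\cU_k$ commute with affine isomorphisms.

Each $\cU_k$ is a sum over graphs, with coefficients given by configuration space integrals. A graph has $k$ aerial vertices, which carry the polyvector fields, and some ground vertices, which carry the arguments of the cochain. Each edge starts at an aerial vertex and differentiates its target.

For a Maurer--Cartan element $\alpha$ put
\[
\cU(\alpha)=\sum_{k\ge1}\tfrac1{k!}\,\cU_k(\alpha,\dots,\alpha),\qquad
\cU^\alpha(\xi)=\sum_{k\ge0}\tfrac1{k!}\,\cU_{k+1}(\xi,\alpha,\dots,\alpha).
\]
When these sums converge, $\cU(\alpha)$ is a Maurer--Cartan element, and $\cU^\alpha$ is a chain map for the differentials twisted by $\alpha$ and $\cU(\alpha)$. For $\alpha=\hbar^2\Pi$ one gets a star product, normalized by $\phi\star\psi-\psi\star\phi=\hbar^2\{\phi,\psi\}+\cdots$.

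\begin{thm}[{Kontsevich \cite[\S8]{Ko}; see also \cite{MT}}]\label{th:kont}
Let $\Pi$ be a Poisson bivector on an ordinary vector space, and let $\alpha=\hbar^2\Pi$.
\begin{enumerate}
\item The map $\cU^\alpha$ carries wedge products to cup products, up to a homotopy which is again a sum over graphs.
\item For the linear Poisson structure on $\g$, the star product algebra is $U_\hbar$. The restriction of $\cU^\alpha$ to $\C[\g]^G$ is the Duflo isomorphism onto the center.
\end{enumerate}
\end{thm}

For semisimple $\g$, the Duflo isomorphism is the identification of $Z$ with the center fixed in \S\ref{sec:form}.

\section{The Poisson complex of the Grothendieck resolution}\label{sec:res}

In this section we show that $K$ computes the Poisson homology of $\tS$. We use the analytic topology here and in Section~\ref{sec:slice}. We write $\cA(X)$ for smooth complex-valued forms and $\cO(U)$ for holomorphic functions. The circle $S^1\subset\C^*$ acts through the Kazhdan action.

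\subsection{A model for the torus bundle}

Choose an $S^1$-invariant reduction of $\varpi$ to the compact torus. The components $\vt_1,\dots,\vt_n$ of its Chern connection are $(1,0)$-forms on $\hS$, invariant under $T\times S^1$. The curvature form $F_a=d\vt_a\in\cA(\tS)$ represents $c_a$.

Given a commutative dg algebra $M$ with $2$-cocycles $F_1,\dots,F_n$, let
\[
M[\vt]=M\otimes\La[\vt_1,\dots,\vt_n],\qquad d\vt_a=F_a.
\]
We filter $M[\vt]$ by the degree in $\vt$. As for any principal torus bundle, the inclusion $\cA(\tS)[\vt]\subset\cA(\hS)$ is a quasi-isomorphism, and likewise on each fiber $\hS_x$.

We make $M[\vt]\otimes\C[V]$ an $\Omega_V$-module by letting $dx_a$ act as $\partial/\partial\vt_a$. For $M=H^*(\B_e)$ and $F_a=c_a$, acting on $\vt_1\cdots\vt_n$ gives a $W$-equivariant isomorphism
\begin{equation}\label{eq:K}
K\ \cong\ H^*(\B_e)[\vt]\otimes\C[V]\otimes\sgn .
\end{equation}

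\begin{lem}\label{lem:model}
There is a nonnegatively graded commutative dg algebra $M$, with $2$-cocycles as above, and there are quasi-isomorphisms
\[
H^*(\B_e)[\vt]\longleftarrow M[\vt]\longrightarrow\cA(\tS)^{S^1}[\vt]
\]
commuting with all $\partial/\partial\vt_a$, with the following property. If $\beta:H^*(\hB_e)\to H^*\big(H^*(\B_e)[\vt]\big)$ is the induced isomorphism, then $\beta^\natural=\frac1{|W|}\sum_w w\beta w^{-1}$ is also an isomorphism.
\end{lem}

\begin{proof}
The mixed Hodge structure on $H^k(\tS)=H^k(\B_e)$ is pure of weight $k$, because $\tS$ is smooth and $\B_e$ is projective (cf.\ \cite{Sp}). We recall the standard deduction of formality from purity. By Morgan \cite[\S6]{Mo}, the complex minimal model $\mathcal M$ of $\tS$ has a second grading $\mathcal M=\bigoplus\mathcal M^k_l$. It is compatible with the product and the differential, and it splits the weight filtration on cohomology. Thus the complex $\mathcal M_l$ has cohomology only in degree $l$. The subalgebra
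\[
M=\bigoplus_{k<l}\mathcal M^k_l\ \oplus\ \bigoplus_l\ker\big(d|_{\mathcal M^l_l}\big)
\]
maps quasi-isomorphically both to $\mathcal M$ and to $H^*(\B_e)$.

The inclusion $\cA(\tS)^{S^1}\subset\cA(\tS)$ is a quasi-isomorphism, so we may assume that $\mathcal M$ maps to $\cA(\tS)^{S^1}$. Choose cocycles in $\mathcal M^2_2$ representing the $c_a$. Their images have the form $F_a+d\eta_a$ with $\eta_a$ invariant. The assignments $\vt_a\mapsto\vt_a$ and $\vt_a\mapsto\vt_a+\eta_a$ define the two maps. They preserve the filtrations. They identify the first pages of the three spectral sequences with $H^*(\B_e)[\vt]$, so they are quasi-isomorphisms, and the spectral sequences degenerate at the second page.

For $x\in V^\circ$, the form $\dot w^*\vt$ differs from $w\vt$ by a form pulled back from the base. Hence $\dot w^*$ maps $\cA(\tS_{wx})[\vt]$ to $\cA(\tS_x)[\vt]$ and preserves the filtrations. By \S\ref{sec:mono}, the induced action on the first page is the diagonal action on $H^*(\B_e)[\vt]$. So $\beta$ is an isomorphism of filtered spaces, the filtrations are $W$-stable, and $\operatorname{gr}\beta$ is equivariant. Therefore $\operatorname{gr}\beta^\natural=\operatorname{gr}\beta$ is bijective, and so is $\beta^\natural$.
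\end{proof}

The complex $H^*(\B_e)[\vt]$ is a Koszul complex. Let $x_a$ have degree $2$ and act on $H^*(\B_e)$ by $c_a$. Then $\beta^\natural$ is an isomorphism of $W$-modules
\begin{equation}\label{eq:tor}
H^k(\hB_e)\ \cong\ \bigoplus_j\Tor_j^{\C[V]}\big(H^*(\B_e),\C\big)_{k+j}.
\end{equation}

\subsection{The Dolbeault--Poisson complex}

For $U=V$ or $V^\circ$, let $\cE(U)$ be the space $\cA(\tS_U)$ with differential $\bar\partial+\delta$, where $\delta=\iota_\Pi\partial-\partial\iota_\Pi$. Forms of type $(r,s)$ are placed in degree $m-r+s$. This is an $\Omega_V$-module through $\nu^*$. Let $\cE^{\rm fin}\subset\cE(V)$ be the submodule of $S^1$-finite vectors.

\begin{prop}\label{prop:res}
For $U=V$ and $V^\circ$ there are quasi-isomorphisms of $\Omega_V$-modules
\[
\cA(\tS)^{S^1}[\vt]\otimes\cO(U)\longrightarrow\cE(U),
\]
compatible with restriction. They have the following properties.
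\begin{enumerate}
\item The induced isomorphism $H^*(\cE(V^\circ))\cong H^*(\hB_e)\otimes\cO(V^\circ)\otimes\sgn$ is $W$-equivariant.
\item The map for $U=V$ restricts to a quasi-isomorphism
\[
\cA(\tS)^{S^1}[\vt]\otimes\C[V]\to\cE^{\rm fin}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
On $\hS$, the symplectic form identifies the dg algebra of polyvector fields with the de Rham algebra. The $T$-invariant polyvector fields on $\hS$ project locally onto the polyvector fields on $\tS$, compatibly with $d_\Pi$. The kernel is generated by the fundamental vector fields of $T$, and these correspond to the forms $dx_a$. We obtain an isomorphism of sheaves of dg algebras
\begin{equation}\label{eq:atiyah}
\big(\La^*T_{\tS},\,d_\Pi\big)\ \cong\ \big((\varpi_*\Omega^*_{\hS/V})^T,\,d\big).
\end{equation}
It carries contraction with $dx_a$ to contraction with the $a$th fundamental vector field, which is $\partial/\partial\vt_a$. Identify forms on $\tS$ with polyvector fields by means of $\widetilde\vol$, and take Dolbeault resolutions on $\tS$. This gives an isomorphism of $\Omega_V$-modules
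\begin{equation}\label{eq:E}
\cE(U)\ \cong\ \big(\cA(\tS_U)/(dx_1,\dots,dx_n)\big)[\vt].
\end{equation}
The required map sends $\eta\otimes\phi$ to the class of $(\nu^*\phi)\,\eta$.

To see that it is a quasi-isomorphism, filter by the degree in $\vt$. It is then enough to treat the map
\[
\cA(\tS)^{S^1}\otimes\cO(U)\longrightarrow\cA(\tS_U)/(dx_1,\dots,dx_n).
\]
The target is the complex of global sections of a fine resolution of $\nu^{-1}\cO_U$. Now $\tS_U\cong\tS_0\times U$ over $U$, the manifold $U$ is Stein, and $\tS_0$ has finite homotopy type. So the cohomology of the target is $H^*(\tS_0)\otimes\cO(U)$, as required.

Through \eqref{eq:E}, a cocycle in $\cE(U)$ restricts to a closed form on every fiber $\hS_x$. It thus defines a function $U\to H^*(\hB_e)$. For the image of $\eta\otimes\phi$, with $\eta$ closed, this function is $[\eta]\phi$. So restriction to fibers is the inverse of our isomorphism on cohomology. Over $V^\circ$, the isomorphism \eqref{eq:atiyah} is equivariant because $\dot w$ is symplectic, while $\widetilde\vol$ transforms by $\sgn$. This proves (1).

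Let $S^1$ act on $\cE(V)$ through the right side of \eqref{eq:E}. On forms of type $(r,s)$ this is the natural action twisted by a character which depends only on $r$. So the finite vectors are unchanged. The Fourier projectors for this action commute with the differentials and with our map. On the source they extract the homogeneous Taylor components in $\cO(V)$. This proves (2).
\end{proof}

\section{The Poisson cohomology of Slodowy slices}\label{sec:slice}

We now descend from $\tS$ to $\cS$. The group $W$ does not act on $\tS$, but by Proposition~\ref{prop:res} its action over $V^\circ$ is enough.

\subsection{Descent}

\begin{prop}\label{prop:descent}
The map $\pi^*:\Omega(\cS)\to\cE^{\rm fin}$ on algebraic forms induces an isomorphism
\[
H^*\big(\Omega(\cS),\delta\big)\ \stackrel{\cong}{\longrightarrow}\ \big(H^*(\hB_e)\otimes\C[V]\otimes\sgn\big)^W .
\]
\end{prop}

\begin{proof}
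Let $U=V$ or $V^\circ$. Let $\Omega^{\rm an}(\cS_U)$ be the complex of holomorphic forms. Let $\mathcal D(\cS_U)$ be the complex of currents, with differential $\bar\partial+\delta$. Since $\cS_U$ is Stein, filtering by the holomorphic degree shows that the inclusion $\Omega^{\rm an}(\cS_U)\subset\mathcal D(\cS_U)$ is a quasi-isomorphism.

As $\pi$ is proper, there is a push-forward $\pi_*:\cE(U)\to\mathcal D(\cS_U)$. It preserves types and commutes with $\partial$ and $\bar\partial$. We claim that it commutes with $\iota_\Pi$. The complement of $\tS_{V^\circ}$ has measure zero. Hence $\pi_*\eta$ is the locally integrable form which on $\cS_{V^\circ}$ is the sum of $\eta$ over the sheets of the covering. The operator $\iota_\Pi$ acts pointwise on such forms, and the covering is a local Poisson isomorphism. This proves the claim.

We therefore have maps
\[
H^*\big(\Omega^{\rm an}(\cS_U)\big)\stackrel{\pi^*}{\longrightarrow}H^*(\cE(U))\stackrel{\pi_*}{\longrightarrow}H^*\big(\Omega^{\rm an}(\cS_U)\big),
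\]
compatible with restriction from $V$ to $V^\circ$, and $\pi_*\pi^*=|W|$. For $U=V^\circ$ the map $\pi_*$ preserves smooth forms, and $\pi^*\pi_*=\sum_w w$.

By Proposition~\ref{prop:res}, the restriction $H^*(\cE(V))\to H^*(\cE(V^\circ))$ is injective. Its image is the $W$-stable subspace $H^*(\hB_e)\otimes\cO(V)\otimes\sgn$. So the identity $\pi^*\pi_*=\sum_w w$ holds for $U=V$ too. It follows that $\pi^*$ maps $H^*(\Omega^{\rm an}(\cS))$ isomorphically onto the $W$-invariants in that subspace.

Finally, apply the Fourier projectors from the proof of Proposition~\ref{prop:res}, with the same twist on $\Omega^{\rm an}(\cS)$. The $S^1$-finite holomorphic forms on $\cS$ are the algebraic ones, because the coordinates have positive weights. The proposition follows.
\end{proof}

\subsection{The cohomology ring}

We grade $\X^k(\cS)$ by the weight plus $2k$, so that $d_\Pi$ preserves the grading. Linear functions on $V$ have degree $2$.

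\begin{thm}\label{th:HP}
There is an injective homomorphism of bigraded $Z$-algebras
\[
\HP^*(\cS)\longrightarrow H^*(\hB_e)\otimes\C[V][\Delta^{-1}]
\]
with image $\big(H^*(\hB_e)\otimes\Delta^{-1}\C[V]\big)^W$. In particular, $\HP^k(\cS)$ is a free $Z$-module of rank $\dim H^k(\hB_e)$.
\end{thm}

\begin{proof}
Lift a cocycle $\xi\in\X(\cS)$ to a polyvector field $\tilde\xi$ on the covering $\tS_{V^\circ}$. Apply \eqref{eq:atiyah} and restrict to the fibers $\hS_x$. This defines a $Z$-algebra homomorphism $\HP^*(\cS)\to H^*(\hB_e)\otimes\cO(V^\circ)$. It respects the gradings, since \eqref{eq:atiyah} raises the weight of a $k$-vector field by $2k$.

By \eqref{eq:vol}, we have $\pi^*(\iota_\xi\vol)=\Delta\,\iota_{\tilde\xi}\widetilde\vol$. So our homomorphism is $\Delta^{-1}$ times the isomorphism of Proposition~\ref{prop:descent}. This gives injectivity and the image. The last assertion follows from Chevalley's theorem.
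\end{proof}

Let $P_\rho(t)$ be the fake degree of $\rho\in\operatorname{Irr}W$, and let $N=\deg\Delta$. Theorem~\ref{th:HP} gives
\[
\sum_j\dim\HP^k(\cS)_{2j}\,t^j=\frac{t^{-N}}{\prod_{i}(1-t^{d_i})}\sum_{\rho}\big[H^k(\hB_e):\rho\otimes\sgn\big]\,P_\rho(t).
\]

\subsection{The Poisson complex as a module}

For the central quotients we need more than the cohomology of the Poisson complex.

\begin{thm}\label{th:dg}
There is an $\Omega_Z$-module $Y$ with quasi-isomorphisms
\[
\Omega(\cS)\longleftarrow Y\longrightarrow K^W .
\]
\end{thm}

\begin{proof}
Lemma~\ref{lem:model}, Proposition~\ref{prop:res}(2) and \eqref{eq:K} give maps of $\Omega_Z$-modules
\[
\Omega(\cS)\stackrel{\pi^*}{\longrightarrow}\cE^{\rm fin}\stackrel{\simeq}{\longleftarrow}M[\vt]\otimes\C[V]\stackrel{\simeq}{\longrightarrow}K\longrightarrow K^W,
\]
where the last map is averaging over $W$. On cohomology, the first map is an isomorphism onto the $W$-invariants, by Proposition~\ref{prop:descent}. The middle two maps induce $\beta\otimes1$. For an invariant element $v$, the average of $(\beta\otimes1)v$ is $(\beta^\natural\otimes1)v$. Since $\beta^\natural$ is an equivariant isomorphism, the whole chain induces an isomorphism $H^*(\Omega(\cS))\to H^*(K^W)$.

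Now take for $Y$ the shifted cone of the difference map
\[
\Omega(\cS)\oplus\big(M[\vt]\otimes\C[V]\big)\longrightarrow\cE^{\rm fin}.
\]
Its projection to $\Omega(\cS)$ is a quasi-isomorphism. By the previous paragraph, so is its map to $K^W$.
\end{proof}

Let $\theta_1,\dots,\theta_n$ be odd variables of degree $-1$. For an $\Omega_Z$-module $Y$, define the complex
\begin{equation}\label{eq:functor}
\mathfrak K_\la(Y)=\Big(Y[\theta,y],\ \ d_Y+\sum_i\big(p_i-p_i(\la)\big)\frac{\partial}{\partial\theta_i}+\sum_i y_i\,dp_i\Big).
\end{equation}
We regard $\X(\cS)\cong\Omega(\cS)$ as an $\Omega_Z$-module, with $dp_i$ acting by contraction.

\begin{cor}\label{cor:fiber}
The cohomology of $\mathfrak K_\la(\X(\cS))$ is the right side of \eqref{eq:mainB}.
\end{cor}

\begin{proof}
Filter $\mathfrak K_\la(Y)$ by the degree in $y$ minus the degree in $\theta$. The filtration is finite in each total degree, because $Y$ is bounded below. Its associated graded has differential $d_Y$. So $\mathfrak K_\la$ preserves quasi-isomorphisms, and by Theorem~\ref{th:dg} we may replace $\X(\cS)$ by $K^W$. Since $K^W$ is free over $Z$, the Koszul complex in the variables $\theta$ resolves its fiber $C_\la$. Hence the projection $\mathfrak K_\la(K^W)\to C_\la[y]$ is a quasi-isomorphism.
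\end{proof}

\section{The Kontsevich quantization of Slodowy slices}\label{sec:quant}

The slice $\cS$ is a vector space with origin $e$, so \S\ref{sec:formality} applies to it. The element $\alpha=\hbar^2\Pi$ has weight $0$, and $\C[\cS]$ is nonnegatively graded. Hence the star product of two polynomials is a polynomial in $\hbar$, and we obtain a graded algebra $A'_\hbar=(\C[\cS][\hbar],\star)$. In this section we show that it is $A_\hbar$.

\subsection{Two properties of the star product}

We allow formal power series coefficients in the following two lemmas. Both are routine consequences of Kontsevich's construction; we include proofs in order to keep track of Casimir functions.

\begin{lem}\label{lem:coord}
Let $E,E'$ be vector spaces with linear $\C^*$-actions and formal Poisson bivectors $\Pi,\Pi'$ of weight $-2$. Let $\varphi:\C[[E]]\to\C[[E']]$ be an equivariant Poisson isomorphism. Then $\varphi$ lifts to a continuous equivariant isomorphism of the star product algebras, which sends $\cU^{\hbar^2\Pi}(\phi)$ to $\cU^{\hbar^2\Pi'}(\varphi(\phi))$ for every Casimir function $\phi$.
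\end{lem}

\begin{proof}
The assertion is clear for linear $\varphi$. So we may assume that $E=E'$ and $\varphi=\exp\xi$, where $\xi$ is an invariant formal vector field vanishing to second order at $0$. Let $\alpha_t$ and $\phi_t$ be the images of $\hbar^2\Pi$ and $\phi$ under $\exp(t\xi)$. Let $\star_t$ be the star product of $\alpha_t$, and put
\[
z_t=\cU^{\alpha_t}(\phi_t),\qquad D_t=\cU^{\alpha_t}(\xi)=\xi+O(\hbar^2).
\]
All Taylor coefficients of these objects are polynomials in $t$.

Let $y$ be a scalar of degree $2$. Then $\gamma_t=\alpha_t+y\phi_t$ is a Maurer--Cartan element, and $\dot\gamma_t=[\xi,\gamma_t]$. There are no cochains with a negative number of arguments, so $\cU(\gamma_t)=\cU(\alpha_t)+yz_t$ and $\cU^{\gamma_t}(\xi)=D_t$. The derivative of $\cU(\gamma_t)$ is $\cU^{\gamma_t}(\dot\gamma_t)$, and $\cU^{\gamma_t}$ is a chain map. Therefore
\[
\frac d{dt}\star_t=[D_t,\star_t],\qquad \frac d{dt}z_t=D_tz_t .
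\]
Solve $\dot g_t=D_tg_t$, $g_0=1$, in the form $g_t=\exp(t\xi)(1+O(\hbar^2))$, by integrating order by order in $\hbar$. Then $g_t^{-1}(g_ta\star_tg_tb)$ and $g_t^{-1}z_t$ do not depend on $t$. The operator $g_1$ is the required isomorphism.
\end{proof}

\begin{lem}\label{lem:prod}
Let $\Pi=\Pi_1+\Pi_2$ be a product Poisson structure on $E_1\times E_2$, with $\Pi_1$ constant. Its star product is the tensor product of the Moyal product on $E_1$ and the star product on $E_2$. For a function $\phi$ on $E_2$, we have $\cU^{\hbar^2\Pi}(\phi)=\cU^{\hbar^2\Pi_2}(\phi)$.
\end{lem}

\begin{proof}
In a graph with nonzero contribution, a vertex carrying $\Pi_1$ receives no edge. Its two edges differentiate along $E_1$, so they end at ground vertices. For the star product there are two ground vertices, which may be fixed at $0$ and $1$. The integral over the position of such an aerial vertex then splits off as a constant factor, and these factors sum to the Moyal product. The graphs computing $\cU^{\hbar^2\Pi}(\phi)$ have no ground vertices, so they do not involve $\Pi_1$.
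\end{proof}

\subsection{The identification}

\begin{thm}\label{th:quant}
There is an isomorphism of graded $\C[\hbar]$-algebras $A'_\hbar\to A_\hbar$ which is the identity modulo $\hbar$. For homogeneous $p\in Z$, it sends $\cU^\alpha(p|_\cS)$ to the central element of $A_\hbar$ corresponding to $p$.
\end{thm}

\begin{proof}
Write $z_p$ for the central element corresponding to $p$, in $U_\hbar$ or in $A_\hbar$. Modulo $\hbar$, the isomorphism $\Phi$ of Theorem~\ref{th:losev} is an equivariant Poisson isomorphism $\varphi$ between the completions of $\g$ and of $L^*\times\cS$. It satisfies $\varphi(p)=1\otimes p|_\cS$.

By Theorem~\ref{th:kont}(2), $U_\hbar^\wedge$ is the star product algebra of the completion of $\g$ at $e$. Applying Lemmas~\ref{lem:coord} and \ref{lem:prod} to $\varphi$, we get an equivariant isomorphism $\Psi:U^\wedge_\hbar\to\mathbb A\hot(A'_\hbar)^\wedge$. It lifts $\varphi$, and $\Psi(z_p)=1\otimes\cU^\alpha(p|_\cS)$. Hence
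\[
\Theta=\Phi\Psi^{-1}:\ \mathbb A\hot(A'_\hbar)^\wedge\longrightarrow\mathbb A\hot A_\hbar^\wedge
\]
is equivariant, is the identity modulo $\hbar$, and sends $1\otimes\cU^\alpha(p|_\cS)$ to $1\otimes z_p$.

We now correct $\Theta$ so that it fixes $L$, as in Losev's proof of the uniqueness of quantum slices \cite{Lo3}. Suppose that for some $k\ge1$ we have
\[
\Theta(v)\equiv v+\hbar^kb(v)\pmod{\hbar^{k+1}}\qquad(v\in L).
\]
The relation $[\Theta(u),\Theta(v)]=[u,v]$ gives $\{u,b(v)\}=\{v,b(u)\}$ modulo $\hbar$. The operators $\{v,-\}$ are the partial derivatives along $L^*$. By the formal Poincar\'e lemma, $b(v)=\{v,a\}$ for some $a$, which we may take of weight $2-k$. Lift $a$ to an element of $\mathbb A\hot A^\wedge_\hbar$ of that weight. The automorphism $\exp(\hbar^{k-2}\ad a)$ is equivariant, fixes the center, and is the identity modulo $\hbar^k$. After composing $\Theta$ with it, we have $\Theta(v)\equiv v$ modulo $\hbar^{k+1}$.

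These corrections converge $\hbar$-adically, so we may assume that $\Theta$ fixes $L$. It then maps the centralizer $(A'_\hbar)^\wedge$ of $L$ onto the centralizer $A_\hbar^\wedge$. Both algebras are completions of positively graded ones. Passing to $\C^*$-finite vectors proves the theorem.
\end{proof}

\section{The Hochschild cohomology of finite W-algebras}\label{sec:HH}

In this section we combine Sections~\ref{sec:slice} and \ref{sec:quant}, and then make the answer explicit in several cases.

\subsection{From Poisson to Hochschild cohomology}

\begin{prop}\label{prop:compare}
We have $\HH^*(A)\cong\HP^*(\cS)$ as graded $Z$-algebras. For every $\la\in V$, we have $\HH^*(A_\la)\cong H^*\big(\mathfrak K_\la(\X(\cS))\big)$.
\end{prop}

\begin{proof}
We prove the second assertion first. Give $\theta_i$ weight $2d_i$, and consider the graded vector space with function algebra $P=\C[\cS][\theta_1,\dots,\theta_n]$. Its polyvector fields form the algebra $\X(\cS)[\theta,y]$, where $y_i=\partial/\partial\theta_i$. Since the $p_i$ are Casimir functions,
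\[
\gamma=\alpha+Q,\qquad Q=\sum_i\big(p_i-\hbar^{2d_i}p_i(\la)\big)\,y_i,
\]
is a Maurer--Cartan element of weight $0$. At $\hbar=1$, the operator $[\gamma,-]$ is the differential \eqref{eq:functor}.

\emph{Step 1: the quantization of $\gamma$.} A term of $\cU(\gamma)$ with $l$ copies of $Q$ is a cochain with $2-l$ arguments. No coefficient of $\gamma$ depends on $\theta$, so an edge leaving a vertex which carries $Q$ must end at a ground vertex. Thus the terms with $l\ge2$ vanish. It follows that $\cU(\gamma)$ defines a dg algebra $P_\hbar=(A'_\hbar[\theta],\partial)$ with $\partial(A'_\hbar)=0$.

For the same reason of degree, $\cU^\gamma=\cU^\alpha$ on functions. Theorem~\ref{th:kont}(1) gives $\cU^\alpha(1)=1$, and hence $\cU^\gamma(\theta_i)=\theta_i$. As $\cU^\gamma$ is a chain map,
\[
\partial\theta_i=\cU^\gamma([\gamma,\theta_i])=\cU^\alpha(p_i)-\hbar^{2d_i}p_i(\la).
\]
By Theorem~\ref{th:quant}, $P_\hbar$ is the Koszul complex of $A_\hbar$ on the central elements $z_{p_i}-\hbar^{2d_i}p_i(\la)$. Together with $\hbar$, these form a homogeneous regular sequence. So $P_\hbar$ is quasi-isomorphic to the quotient algebra $A_{\la,\hbar}$. This quotient is free over $\C[\hbar]$ and specializes to $A_\la$ at $\hbar=1$.

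\emph{Step 2: the tangent map.} Let $\mathcal C(P_\hbar)$ be the Hochschild complex of $P_\hbar$ over $\C[\hbar]$, formed from finite sums of cochains which are homogeneous for the weight. We claim that
\[
\cU^\gamma:\X(\cS)[\theta,y,\hbar]\longrightarrow\mathcal C(P_\hbar)
\]
is a quasi-isomorphism. The map is well defined, since each copy of $Q$ lowers the number of arguments and each copy of $\alpha$ contributes $\hbar^2$.

In each degree and weight, the $\hbar$-adic filtration is finite on the source and complete on the target. So it suffices to prove the claim modulo $\hbar$. There we filter by the internal degree, that is, the total degree minus the number of arguments. Since $P$ lies in degrees $-n,\dots,0$, the internal degree of a cochain is at least $-n$. The filtration is therefore finite in each total degree. Every copy of $Q$ raises the internal degree by one. So the associated graded map is the HKR map of the free graded commutative algebra $P$, which is a quasi-isomorphism. The claim follows.

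\emph{Step 3: specialization.} Hochschild cohomology is invariant under the quasi-isomorphism $P_\hbar\to A_{\la,\hbar}$. Thus $\mathcal C(P_\hbar)$ computes the graded self-extensions of $A_{\la,\hbar}$ over the noetherian algebra $A_{\la,\hbar}\otimes_{\C[\hbar]}A_{\la,\hbar}^{\rm op}$. These can also be computed from a resolution by finitely generated graded free bimodules. The quotient by $\hbar-1$ is an exact functor on graded $\C[\hbar]$-modules, and it turns this resolution into a free bimodule resolution of $A_\la$. Setting $\hbar=1$ in Step~2 now gives the second assertion.

Without the variables $\theta_i$, Steps~2 and~3 show that $\cU^\alpha$ induces an isomorphism $\HP^*(\cS)\to\HH^*(A)$. It is multiplicative by Theorem~\ref{th:kont}(1). It is the identity on $Z$ by Theorem~\ref{th:quant}.
\end{proof}

\begin{thm}\label{th:main}
Let $\g$ be a complex semisimple Lie algebra, let $e\in\g$ be nilpotent, and let $A=U(\g,e)$.
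\begin{enumerate}
\item As graded $Z$-algebras,
\[
\HH^*(A)\cong\big(H^*(\hB_e)\otimes\Delta^{-1}\C[V]\big)^W.
\]
Each $\HH^k(A)$ is a free $Z$-module of rank $\dim H^k(\hB_e)$.
\item For every $\la\in V$, as graded vector spaces,
\[
\HH^*(A_\la)\cong H^*\Big(C_\la[y_1,\dots,y_n],\ \kappa+\sum_iy_i\,dp_i\wedge\Big).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Combine Proposition~\ref{prop:compare} with Theorem~\ref{th:HP} and Corollary~\ref{cor:fiber}.
\end{proof}

\begin{remark}
By freeness, $\HH^*(A,A_\la)$ is the fiber of $\HH^*(A)$ at $\la$, which is $H^*(C_\la,\kappa)$. So the multiplicity space $C_0$ in the spin coinvariant algebra is itself a complex computing $\HH^*(A,A_0)$.
\end{remark}

\subsection{Dependence on the central character}

\begin{cor}\label{cor:stab}
Let $p'_1,\dots,p'_n$ be basic invariants of $W_\la$ on $V$. Then $\HH^*(A_\la)$ is the cohomology of
\[
\Big(\big(H^*(\B_e)\otimes\La V\otimes\C[V]_{W_\la}\big)^{W_\la}[y_1,\dots,y_n],\ \ \kappa+\sum_iy_i\,dp'_i\wedge\Big).
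\]
If $\la$ is regular, then $\HH^*(A_\la)\cong H^*(\B_e)$.
\end{cor}

\begin{proof}
The $W$-algebra $R_\la$ is induced from its local factor at $\la$, and $V/W_\la\to V/W$ is \'etale at the image of $\la$. So translation by $\la$ identifies this local factor with $\C[V]_{W_\la}$. Over it, the $dp_i$ are obtained from the $dp'_i$ by an invertible constant matrix. A linear change of the $y_i$ gives the first assertion.

If $W_\la=1$, take $p'_a=x_a$. We obtain the Koszul complex of the regular sequence $c_a+y_a$ on $H^*(\B_e)[y]$. Its cohomology is $H^*(\B_e)\otimes\La^nV$.
\end{proof}

\begin{example}
Let $e$ be subregular in $\mathfrak{sl}_{n+1}$, so that $H^0(\B_e)\oplus H^2(\B_e)=\C\oplus V$ is the permutation representation. Let $\phi(u)$ be the characteristic polynomial of $\la$, and let $r=\deg\gcd(\phi,\phi')$.

Ignore $\kappa$ and the grading of $H^*(\B_e)$ for a moment. By Solomon's theorem, $K^W$ is then the module of forms on $V/S_n$. The fiber of $V/S_n$ over $\la$ is $\operatorname{Spec}\C[u]/(\phi)$. So our complex computes $\HH^*(\C[u]/(\phi))$, whose dimensions are $n+1,r,r,\dots$. The summand $H^0(\B_e)$ accounts for one dimension in degree $0$, and the rest must be shifted by $2$. There is no room for $\kappa$ to act on the result. Hence the dimensions of $\HH^*(A_\la)$ are $1,0,n,r,r,\dots$, in agreement with \cite{FSS}.
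\end{example}

\subsection{Primitive quotients of enveloping algebras}

Let $T_\la\subset T$ be the subtorus with Lie algebra $V^{W_\la}$, and let $r=n-\dim T_\la$. The following extends the additive part of Soergel's theorem, which is the case $r=0$.

\begin{cor}\label{cor:U}
For every $\la\in V$ there is an isomorphism of graded vector spaces
\[
\HH^*\big(U(\g)_\la\big)\ \cong\ H^*(G/T_\la)\otimes\C[y_1,\dots,y_r].
\]
\end{cor}

\begin{proof}
Put $\gamma_a=\sum_iy_i\,\partial p_i/\partial x_a$. Before taking invariants, the differential in \eqref{eq:mainB} is $\sum_a(c_a+\gamma_a)\,dx_a\wedge$. Let $D$ be a second copy of $\C[V]$, with generators in degree $2$. Let its $a$th generator act on $H^*(\B)$ by $c_a$ and on $R_\la[y]$ by $-\gamma_a$. Our complex is then the $W$-invariant part of the Koszul complex computing
\[
\big(H^*(\B)\otimes^{\mathbf L}_DR_\la[y]\big)\otimes\sgn\ =\ \big(\C\otimes^{\mathbf L}_{D^W}R_\la[y]\big)\otimes\sgn .
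\]
The equality holds because $H^*(\B)=\C\otimes_{D^W}D$ and $D$ is free over $D^W$.

Since $R_\la$ is the regular representation, $(R_\la\otimes\sgn)^W$ is a line, and $D^W$ acts through $R_\la^W[y]=\C[y]$. Evaluation at $\la$ shows that $\phi\in D^W$ acts by $\phi\big(-\sum_iy_i\nabla p_i(\la)\big)$. By the \'etale property used above, the gradients $\nabla p_i(\la)$ span $V^{W_\la}$. After a linear change of the $y_i$, the cohomology is therefore
\[
\Tor^{D^W}_*\big(\C,\C[V^{W_\la}]\big)\otimes\C[y_1,\dots,y_r].
\]
The first factor, with its total grading, is $H^*(G/T_\la)$ by Cartan's theorem \cite{Ca}.
\end{proof}

\subsection{The Whitehead lemmas}

Let $\g$ be simple and $e$ not regular. Lehn, Namikawa, Sorger and van Straten \cite{LNSS} proved that the map $V\to H^2(\B_e)$ is an isomorphism if and only if $e$ does not appear in Table~A. They used this to decide when $\cS$ is the universal Poisson deformation of its central fiber.

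\begin{center}
\vspace{.2cm}
{Table A: Non-regular orbits with $\dim H^2(\B_e)>n$}

\vspace{.2cm}
\begin{tabular}{|l|l|}\hline
Type of $\g$ & Orbit of $e$\\ \hline
$B_n$, $F_4$ & subregular\\ \hline
$C_n$ & two Jordan blocks\\ \hline
$G_2$ & dimension $8$ or $10$\\ \hline
\end{tabular}
\vspace{.2cm}
\end{center}

\begin{cor}\label{cor:white}
Let $\g$ be simple and $e$ not regular.
\begin{enumerate}
\item We have $\HH^1(A)=0$, and $\HH^2(A)$ is a free $Z$-module of rank $\dim H^2(\B_e)-n$. So $\HH^2(A)=0$ exactly when $e$ is not in Table~A. In that case every formal deformation of $A$ is trivial.
\item For every $\la$, we have $\HH^1(A_\la)=0$ and $\dim\HH^2(A_\la)=\dim H^2(\B_e)$.
\end{enumerate}
\end{cor}

\begin{proof}
An ample class on $\B$ is nonzero on $\B_e$, because $\dim\B_e>0$. As $V$ is irreducible, $V\to H^2(\B_e)$ is injective. The Koszul differential $\La^2V\to H^2(\B_e)\otimes V$ is then injective too. By Lemma~\ref{lem:model}, $H^1(\hB_e)=0$ and $H^2(\hB_e)\cong H^2(\B_e)/V$. Part (1) follows from Theorem~\ref{th:main}(1).

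For (2), put $\mathsf H^k=H^k(C_\la,\kappa)$. Since $R_\la$ is the regular representation, \eqref{eq:K} gives $\dim\mathsf H^k=\dim H^k(\hB_e)$. Filter the complex \eqref{eq:mainB} by the degree in $y$. The first page is $\mathsf H^*[y]$, which vanishes in total degree $1$. In total degree $2$ it is $\mathsf H^2\oplus\bigoplus_i\mathsf H^0y_i$. The differentials lower the degree in $\mathsf H^*$ by odd numbers, so they vanish on this space. Hence $\dim\HH^2(A_\la)=\dim\mathsf H^2+n=\dim H^2(\B_e)$.
\end{proof}

\end{document}
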